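\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eq}{{\mathrm e(q)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\textbf{An elementary proof of the Wiener-Hopf product formula for L\'evy processes with bounded positive jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuznetsov and Peng on L\'evy processes with bounded positive jumps. The theorem writes the positive Wiener-Hopf factor as a product over the roots of $\psi(z)=q$, where $\psi$ is the Laplace exponent, and determines the density of these roots. The original proof rests on ladder processes and on the Cartwright-Levinson theorem. Ours uses neither. Starting from the classical Wiener-Hopf identity, we obtain the product from the maximum principle and Hadamard's theorem, and we read off the density from the argument of the product on the imaginary axis.
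\end{abstract}

\section{Introduction}\label{sec_intro}

Suppose that a L\'evy process $X$ is observed up to an independent exponential time $\eq$ of rate $q>0$, and that we ask how far up or down it has gone. The answer is encoded in the Wiener-Hopf factors, which are the transforms of the supremum $S_\eq$ and the infimum $I_\eq$ of $X$ over $[0,\eq]$. Their product is $q/(q-\psi(z))$, where $\psi$ is the Laplace exponent of $X$, and the problem is to separate them.

For several families of processes this can be done in terms of the roots of $\psi(z)=q$. Finitely many roots are needed when the positive jumps have a rational transform \cite{LM}, and a sequence of real roots when the process is meromorphic \cite{Kuz,KKP}. Kuznetsov and Peng \cite{KP} treated all processes whose positive jumps are bounded. In this case there are infinitely many complex roots, and in general one cannot locate them individually. Still, they have a density, and the positive factor is an explicit product over them.

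The proof in \cite{KP}, which is the only one known to us, has three stages. The theory of ladder processes shows that the reciprocal of the positive factor is an entire function of Cartwright class. The Cartwright-Levinson theorem \cite[p.~251]{Levin}, a descendant of a theorem of Titchmarsh \cite{Titchmarsh}, then supplies the product and the distribution of the roots, up to one unknown constant. Finally this constant is identified. The analytic difficulty lies in the theorem quoted at the second stage. Even its simplified proof by Koosis \cite{Koosis} depends on Kolmogorov's weak type inequality for conjugate functions.

In this paper we show that this difficulty can be avoided. The definition of the Cartwright class bounds only the modulus of a function. For a Wiener-Hopf factor we also have a bound on the argument: since $S_\eq$ is infinitely divisible with no drift, the whole complex logarithm of the factor is $o(|z|)$, by dominated convergence. The argument of the product at the point $\ii r$ is a sum of angles, one for each pair of roots, and such an angle is obtuse exactly when the roots have modulus less than $r$. This counts the roots. The product itself comes from one application of the maximum principle, followed by Hadamard's theorem. No local times, indicator functions, conjugate functions or Tauberian theorems appear.

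Several ingredients are borrowed. The proof of part (i) of Theorem \ref{thm_main}, and the use of the growth of $\psi$ on the real axis to identify the constant, follow \cite{KP}. Gluing along the imaginary axis, together with the $o(|z|)$ bound, is the standard way to prove uniqueness of the factorization; see \cite[Lemma 45.6]{Sato} and \cite{Kuz}. The latter paper also applies Hadamard's theorem to particular exponents. Dividing out finitely many zeros is Blaschke's classical device, and the sum of angles is the phase function familiar from the theory of de Branges spaces, see \cite{BH}. Our contribution is to show that these elementary tools give the full theorem.

Section \ref{sec_results} states the theorem and illustrates the method on an example. The proofs are given in Section \ref{sec_proofs}.

\section{L\'evy processes with bounded positive jumps}\label{sec_results}

We begin with the notation. Let $\Pi$ be the L\'evy measure of $X$ and put
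\[
k=\inf\{x>0:\ \Pi((x,\infty))=0\}.
\]
Our only assumption is that $0<k<\infty$. In particular, the negative jumps are arbitrary, and $X$ may be a subordinator or a compound Poisson process. For $\re z\ge0$ we have $\E[e^{zX_t}]=e^{t\psi(z)}$, where
\begin{equation}\label{LK}
\psi(z)=\frac12\sigma^2z^2+\mu z+\int_{(-\infty,k]}\left(e^{zx}-1-zx\mathbf 1_{\{x>-1\}}\right)\Pi(\dd x)
\end{equation}
for some $\sigma\ge0$ and $\mu\in\mathbb R$. The function $\psi$ is continuous in this half-plane, analytic in its interior, and satisfies $\psi(\bar z)=\overline{\psi(z)}$. We write $\mathcal Q_1=\{z:\re z>0,\ \im z>0\}$, and we count roots with multiplicity. The Wiener-Hopf factors are $\phi_q^+(z)=\E[e^{\ii zS_\eq}]$ and $\phi_q^-(z)=\E[e^{\ii zI_\eq}]$.

\subsection{The roots and the Wiener-Hopf factors}

\begin{theorem}[Kuznetsov and Peng {\cite[Theorem 1]{KP}}]\label{thm_main}
Let $q>0$. The equation $\psi(z)=q$ has exactly one positive root $\zeta_0$. Its roots in $\mathcal Q_1$ form an infinite sequence $\zeta_1,\zeta_2,\dots$, which we order by increasing modulus. Moreover:
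\begin{itemize}
\item[(i)] The root $\zeta_0$ is simple, and $\re\zeta_n\ge\zeta_0$ for every $n\ge1$.
\item[(ii)] $\sum_{n\ge1}\re(\zeta_n^{-1})<\infty$.
\item[(iii)] For every $\epsilon\in(0,\pi/2)$, as $r\to+\infty$,
\begin{align*}
\#\{n\ge1:\ |\zeta_n|<r,\ \arg\zeta_n\le\pi/2-\epsilon\}&=o(r),\\
\#\{n\ge1:\ |\zeta_n|<r,\ \pi/2-\epsilon<\arg\zeta_n<\pi/2\}&=\frac{k}{2\pi}\,r+o(r).
\end{align*}
\item[(iv)] For $\re z\ge0$,
\begin{align}
\phi_q^+(\ii z)=\E\left[e^{-zS_\eq}\right]&=e^{kz/2}\left(1+\frac z{\zeta_0}\right)^{-1}
\prod_{n\ge1}\left(1+\frac z{\zeta_n}\right)^{-1}\left(1+\frac z{\bar\zeta_n}\right)^{-1},\label{plus}\\
\phi_q^-(-\ii z)=\E\left[e^{zI_\eq}\right]&=\frac q{q-\psi(z)}\,\frac1{\phi_q^+(-\ii z)}.\label{minus}
\end{align}
\end{itemize}
\end{theorem}

In \eqref{minus} the function $1/\phi_q^+$ is continued analytically by \eqref{plus}, and the singularities at the roots are removable. The theorem is proved in Section \ref{sec_proofs}.

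\subsection{Two identities and an example}

Let $\theta_n(r)$ be the angle under which the segment $[-\ii r,\ii r]$ is seen from $\zeta_n$. By the theorem of Thales, this angle is obtuse if and only if $|\zeta_n|<r$. The proof is organized around the relations
\begin{equation}\label{two}
\frac1{\zeta_0}+2\sum_{n\ge1}\re\frac1{\zeta_n}=\frac k2+\E[S_\eq],
\qquad\qquad
\sum_{n\ge1}\theta_n(r)=\frac{kr}2+o(r).
\end{equation}
The first accounts for (ii) and for the constant $k/2$ in (iv), and the second for (iii).

Both can be checked by hand on the first example of \cite{KP}, in which $X$ is $k$ times a standard Poisson process. Here $\psi(z)=e^{kz}-1$, $\E[S_\eq]=k/q$ and $\zeta_n=(\ell+2\pi\ii n)/k$, where $\ell=\ln(1+q)$. The partial fraction expansion of $\coth$ turns the first relation into $\frac k2\coth\frac\ell2=\frac k2+\frac kq$. For the second, take $r=2\pi m/k$ with $m\in\mathbb N$ and put $A(j)=\arctan(2\pi j/\ell)$. Then $\theta_n(r)=A(n+m)-A(n-m)$, and the sum telescopes to $\pi m-A(m)=kr/2+O(1)$. Other values of $r$ follow by monotonicity.

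\section{Proofs}\label{sec_proofs}

Apart from Morera's theorem and the maximum principle, we quote two textbook results.

\medskip
\noindent\textbf{The Wiener-Hopf identity} (Rogozin \cite{Rogozin}; see \cite[Theorems 45.2 and 45.7]{Sato}).
{\it For any L\'evy process and any $q>0$ there are measures $\nu_\pm$ on $(0,\infty)$ with $\int\min(1,x)\,\nu_\pm(\dd x)<\infty$ such that, for $\re z\ge0$,
\[
\E\left[e^{-zS_\eq}\right]=e^{-L_+(z)},\qquad \E\left[e^{zI_\eq}\right]=e^{-L_-(z)},\qquad
L_\pm(z)=\int_0^\infty(1-e^{-zx})\,\nu_\pm(\dd x).
\]
Moreover,}
\begin{equation}\label{WH}
\frac q{q-\psi(z)}=e^{-L_+(-z)}\,e^{-L_-(z)},\qquad \re z=0.
\end{equation}
The functions $L_\pm$ are continuous for $\re z\ge0$, analytic for $\re z>0$, and vanish at $0$.

\medskip
\noindent\textbf{Hadamard's theorem} (see \cite[Theorem XI.3.4]{Conway}).
{\it Let $f$ be entire and of exponential type, that is, $|f(z)|\le Ae^{B|z|}$ for some $A$ and $B$, and let $f(0)=1$. Then
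\[
f(z)=e^{f'(0)z}\prod_a\left(1-\frac za\right)e^{z/a},
\]
where $a$ runs over the zeros of $f$ and the product converges absolutely.}

\medskip
We will also use the following direct estimates of the integrals defining $L_\pm$ and $\psi$.

\begin{lemma}\label{lemma}
In the half-plane $\re z\ge0$ the following hold:
\begin{itemize}
\item[(a)] $\re L_\pm(z)\ge0$, and $L_\pm(z)=o(|z|)$ as $z\to\infty$;
\item[(b)] $|\psi(z)|\le C(1+|z|^2)e^{k\re z}$ for some $C$, and $\psi(t)=e^{kt+o(t)}$ as $t\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\re(1-e^{-zx})\ge0$ and $|1-e^{-zx}|/|z|\le\min(2/|z|,x)$ for $x>0$, so (a) follows by dominated convergence.

The modulus of the integrand in \eqref{LK} is at most $2$ for $x\le-1$ and, by Taylor's formula, at most $|z|^2x^2e^{k\re z}$ for $-1<x\le k$. This gives the upper bound in (b). For $z=t>0$ the integrand is nonnegative on $x>-1$ and increasing on $x>0$. Hence for every $b\in(0,k)$
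\[
\psi(t)\ge\mu t-\Pi((-\infty,-1])+(e^{bt}-1-bt)\,\Pi((b,k]).
\]
Since $\Pi((b,k])>0$ by the definition of $k$, this gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{Part (i).} On $[0,\infty)$ the function $\psi$ is convex, vanishes at $0$ and tends to $+\infty$. So it takes the value $q$ at exactly one point $\zeta_0$, and $\psi'(\zeta_0)\ge q/\zeta_0>0$. If $0\le\re z<\zeta_0$, then \eqref{LK} gives $\re\psi(z)\le\psi(\re z)<q$, so $z$ is not a root.

\medskip
\emph{An entire function.} Define $f$ on the two closed half-planes by
\begin{equation}\label{def_f}
f(z)=e^{L_+(z)},\qquad f(-z)=\left(1-\frac{\psi(z)}q\right)e^{-L_-(z)},\qquad \re z\ge0.
\end{equation}
By \eqref{WH} the two definitions agree on the imaginary axis, so $f$ is entire by Morera's theorem. It is real on the real line, and $f(0)=1$. By Lemma \ref{lemma} it is of exponential type, and
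\begin{equation}\label{bounds}
|f(z)|\ge1,\qquad |f(-z)|\le C_1(1+|z|^2)e^{k\re z},\qquad \re z\ge0.
\end{equation}
Its zeros are the points $-\zeta$, where $\zeta$ runs over $\zeta_0$ and the pairs $\zeta_n,\bar\zeta_n$. Until the end of the proof we allow the list of pairs to be finite or empty. Put $\rho_n=\re(\zeta_n^{-1})>0$.

\medskip
\emph{Part (ii).} For $R>\zeta_0$ consider the real polynomial $P_R(z)=\prod_{|\zeta|<R}(1+z/\zeta)$ and the function
\[
G(z)=e^{-kz}\,\frac{f(-z)}{P_R(-z)}\,\frac{P_R(z)}{f(z)}.
\]
The zeros of $P_R(-z)$ cancel, so $G$ is analytic in a neighborhood of the half-plane $\re z\ge0$. On the imaginary axis $-z=\bar z$, and therefore $|G|=1$. By \eqref{bounds}, $G(z)=O(|z|^2)$ as $z\to\infty$ in the half-plane. Applying the maximum principle to $G(z)e^{-\eta\sqrt z}$, which tends to $0$ at infinity, and letting $\eta\downarrow0$, we get $|G|\le1$ in the half-plane. Since $G$ is real on $[0,\infty)$ and $G(0)=1$, it follows that
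\[
0\ge G'(0)=2P_R'(0)-2f'(0)-k.
\]
But $P_R'(0)=\zeta_0^{-1}+2\sum_{n\ge1,\,|\zeta_n|<R}\rho_n$. Letting $R\to\infty$, we obtain (ii) together with the inequality
\[
c:=\lim_{R\to\infty}P_R'(0)-f'(0)\le\frac k2.
\]

\medskip
\emph{Part (iv).} Hadamard's theorem gives
\begin{equation}\label{product}
f(z)=\lim_{R\to\infty}e^{(f'(0)-P_R'(0))z}P_R(z)=e^{-cz}\lim_{R\to\infty}P_R(z).
\end{equation}
For $t>0$ and $\re\zeta>0$ we have $|1-t/\zeta|\le|1+t/\zeta|$, and hence $|f(-t)|\le e^{2ct}f(t)$. By \eqref{def_f} and Lemma \ref{lemma}, the left side is $e^{kt+o(t)}$ and the right side is $e^{2ct+o(t)}$. Thus $c\ge k/2$, and so $c=k/2$. Now \eqref{product} is formula \eqref{plus}, and the second equation in \eqref{def_f} is formula \eqref{minus}.

\medskip
\emph{Part (iii).} For $r\ge0$, the angle $\theta_n(r)\in[0,\pi)$ is the argument of
\begin{equation}\label{pair}
\left(1+\frac{\ii r}{\zeta_n}\right)\left(1+\frac{\ii r}{\bar\zeta_n}\right)=1-\frac{r^2}{|\zeta_n|^2}+2\ii r\rho_n.
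\end{equation}
It is continuous in $r$, and $\theta_n(r)\le4r\rho_n$ when $|\zeta_n|\ge2r$. By (ii), the sum $T(r)=\sum_{n\ge1}\theta_n(r)$ is therefore finite and continuous. According to \eqref{def_f} and \eqref{product}, both $\im L_+(\ii r)$ and $-kr/2+\arctan(r/\zeta_0)+T(r)$ are continuous arguments of $f(\ii r)$. They vanish at $r=0$, so they are equal, and Lemma \ref{lemma}(a) yields
\begin{equation}\label{phase}
T(r)=\frac{kr}2+o(r).
\end{equation}

Let us compare $T(r)$ with $N(r)=\#\{n\ge1:|\zeta_n|<r\}$. Fix $\lambda>1$ and put
\[
M=\frac2{\lambda-\lambda^{-1}},\qquad \delta_n(r)=\arctan(Mr\rho_n),\qquad D(r)=\sum_{n\ge1}\delta_n(r).
\]
Since $\delta_n(r)/r\le\min(M\rho_n,\pi/r)$, part (ii) and dominated convergence give $D(r)=o(r)$. Taking the ratio of the imaginary and real parts in \eqref{pair}, we see that
\[
\theta_n(r/\lambda)\le\delta_n(r)\quad\text{if }|\zeta_n|\ge r,
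\qquad\qquad
\pi-\theta_n(\lambda r)\le\delta_n(r)\quad\text{if }|\zeta_n|<r.
\]
As $0\le\theta_n<\pi$ in all cases, summation over $n$ gives
\[
T(r/\lambda)-D(r)\le\pi N(r)\le T(\lambda r)+D(r).
\]
Divide by $r$, use \eqref{phase}, and let first $r\to\infty$ and then $\lambda\downarrow1$. We obtain $N(r)/r\to k/(2\pi)$. In particular, there are infinitely many roots in $\mathcal Q_1$.

Finally, if $|\zeta_n|<r$ and $\arg\zeta_n\le\pi/2-\epsilon$, then $r\rho_n\ge\sin\epsilon$. The number of such $n$ is thus at most $D(r)/\arctan(M\sin\epsilon)=o(r)$. This is the first statement of (iii), and subtracting it from $N(r)$ gives the second.
\end{proof}

\end{document}
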